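\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand\bA{\mathbb{A}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bX{\mathbf{X}}
\newcommand\bk{\mathbf{k}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cY{\mathcal{Y}}

\begin{document}

\title[H\"ormander's theorem for Markovian rough paths]
{H\"ormander's theorem for equations driven by Markovian
rough paths with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

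\begin{abstract}
We study differential equations driven by the diffusion of a
uniformly elliptic or subelliptic operator in divergence form
whose coefficients are only measurable. Under H\"ormander's
condition at the starting point, the solution has a H\"older
continuous density with a Gaussian upper bound. If the brackets
of length at least two already span the space, the density is a
Schwartz function, although the density of the driver need not
be differentiable. For analytic vector fields satisfying
H\"ormander's condition everywhere, this additional condition is
also necessary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the equation
\begin{equation}\label{rde}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^{d_1}V_i(Y_t)\,d\bX^i_t,
\qquad Y_0=y_0\in\bR^d .
\end{equation}
The vector fields are smooth. The noise is the diffusion generated
by $D_i(a^{ij}D_j)$, or by the analogous operator on a free
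nilpotent group, where $a$ is bounded, uniformly positive, and
merely measurable. Such a process is in general not a
semimartingale, and \eqref{rde} is understood as a rough
differential equation, see \cite{FV08,FV}. We ask when $Y_t$ has a
density and how regular this density is.

For Brownian noise the answer is given by H\"ormander's theorem
\cite{Ho} and its probabilistic version due to Malliavin. For
Gaussian rough paths, existence of the density was proved by Cass
and Friz \cite{CF} and smoothness by Cass, Hairer, Litterer, and
Tindel \cite{CHLT}, see also \cite{HP}. These proofs rest on
Malliavin calculus, which is not available when $a$ is only
measurable.

Much less is known for Markovian rough paths. Chevyrev and
Ogrodnik \cite{ChO} proved that a density exists if $V_0=0$ and a
constant rank condition holds along the whole orbit of the system.
They point out that their theorem gives nothing beyond existence,
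and they raise the question of $L_p$-bounds and of regularity of
De Giorgi--Nash--Moser type. Yang \cite{Ya} obtained smooth
densities by Malliavin calculus, under regularity and additional
nondegeneracy assumptions on $a$. As far as we know, for
measurable $a$ even the boundedness of the density has been open.

Here we allow a drift, assume no regularity of $a$, and impose
conditions at $y_0$ only. H\"ormander's condition gives a H\"older
continuous density with a Gaussian bound. Differentiability is
false in this generality. It turns out, however, that the density
is infinitely differentiable as soon as the brackets span $\bR^d$
without the help of $V_1,\dots,V_{d_1}$ themselves.

The main idea comes from Krylov \cite{Kr}, who proved a restricted
hypoellipticity for parabolic operators with coefficients
measurable in time. There the energy inequality and the brackets
yield a fraction of a derivative. This gain is repeated by means
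of operators acting only in the variables in which the
coefficients are smooth, and H\"older continuity in the remaining
variable is then read off from the equation. We apply this scheme
to the iterated integrals of the noise, with the whole state of
the noise in the role of time. To return from iterated integrals
to \eqref{rde} we use Taylor expansions, in the spirit of Kusuoka
and Stroock \cite{KS}. We also use the method, due to Fournier and
Printems \cite{FP} and Bally and Caramellino \cite{BC}, of
balancing the error of an approximation against the size of its
density.

The results are stated in Section \ref{sec main}. Section
\ref{sec facts} collects known facts. Sections \ref{sec aux} and
\ref{sec nil} contain the a priori estimate on a nilpotent group,
and the two main theorems are proved in Sections \ref{sec proof}
and \ref{sec sharp}.

We finish with notation. Vector fields are identified with
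first-order operators. Repeated indices $i,j$ are summed from $1$
to $d_1$. For a word $I=(i_1,\dots,i_k)$ in the letters
$0,\dots,d_1$ we set $|I|=k$ and
$$
V_I=[V_{i_1},[V_{i_2},\dots,[V_{i_{k-1}},V_{i_k}]\dots]],
$$
so that $V_{iI}=[V_i,V_I]$, and similarly in any Lie algebra.
Nilpotent groups are identified with their Lie algebras by the
exponential map, so that Lebesgue measure is bi-invariant. The
H\"older spaces $C^\alpha$, whose norms include the supremum, and
the Sobolev spaces $H^\varepsilon$ and $W^2_1$ are the Euclidean
ones. The letters $N,c,\kappa$ denote positive constants, which
depend on $a$ only through its ellipticity constant.

\section{The setting, the plan of the argument, and the main results}
\label{sec main}

Fix integers $d,d_1,\ell\geq1$ and a number $\Lambda\geq1$. Let
$G$ be the free nilpotent group of step $\ell$ with $d_1$
generators, and let $U_1,\dots,U_{d_1}$ be the corresponding
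left-invariant fields. By $\|x\|$ we denote the
Carnot--Carath\'eodory distance from $0$ to $x$, and by $Q$ the
homogeneous dimension of $G$. Let $\bA$ be the set of Borel
functions $a$ on $G$ whose values are symmetric $d_1\times d_1$
matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$.

For $a\in\bA$ let $\bX$ be the diffusion on $G$ with Dirichlet form
$$
\int_G a^{ij}\,U_if\,U_jg\,dx .
$$
We start it at $0$, which is no restriction since $\bA$ is
invariant under left translations. For $\ell\geq2$ this is the
Markovian rough path of \cite[Chapter 16]{FV}. For $\ell=1$ we
have $G=\bR^{d_1}$ and $U_i=D_i$, and the rough path above $\bX$
is obtained by regarding $a$ as a function on the group of step
two.

Throughout, $V_0,\dots,V_{d_1}$ are vector fields on $\bR^d$ which
are bounded together with all their derivatives, and $Y$ solves
\eqref{rde}. We use one of the following conditions. The first is
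the usual parabolic H\"ormander condition.

\begin{assumption}\label{H1}
The vectors $V_1(y_0),\dots,V_{d_1}(y_0)$ and $V_I(y_0)$,
$|I|\geq2$, span $\bR^d$.
\end{assumption}

\begin{assumption}\label{H2}
The vectors $V_I(y_0)$, $|I|\geq2$, span $\bR^d$.
\end{assumption}

The second condition improves itself. This is why it does not
have to depend on $\ell$.

\begin{lemma}\label{lem long}
Under Assumption \ref{H2} the vectors $V_I(y_0)$, $|I|\geq k$,
span $\bR^d$ for every $k$.
\end{lemma}

\begin{proof}
Let $\cL_k$ be the real linear span of the fields $V_I$,
$|I|\geq k$. By the Jacobi identity
$[\cL_j,\cL_k]\subset\cL_{j+k}$. By assumption we can write
$V_i=V_i'+V_i''$, $i=0,\dots,d_1$, with $V_i''\in\cL_2$ and
$V_i'(y_0)=0$. Then $V_I-V'_I\in\cL_{|I|+1}$ and $V'_I(y_0)=0$.
Hence $\cL_k$ and $\cL_{k+1}$ have the same set of values at $y_0$.
\end{proof}

To see what can be expected, take $\ell=1$, $V_0=0$, and
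$V_i=D_i$. Then $Y=y_0+\bX$, and the density is a heat kernel with
measurable coefficients. It is H\"older continuous and in general
not differentiable.

Now adjoin to $\bX$ its iterated integrals $z$ of higher order, up
to some order $m$. The density $u(t,x,z)$ of the enlarged process
satisfies a degenerate parabolic equation whose rough coefficients
do not depend on $z$. The energy inequality and the brackets give
$$
\|u\|_{H^\varepsilon}\leq N\|u\|_{L_2}
$$
locally, with no derivative falling on $a$. We cannot
differentiate the equation in $x$. But translations in $z$ take
solutions to solutions, so in these directions the gain can be
repeated indefinitely. Once $u$ is smooth in $z$, all terms with
$z$-derivatives are of lower order, and $u$ inherits the H\"older
exponent of the equation on $G$. It is essential that this
exponent does not depend on $m$.

Next, divide $[0,1]$ into $n$ intervals. Up to an error which is
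an arbitrarily large power of $1/n$ when $m$ is large, $Y_1$ is a
smooth function of the iterated integrals over these intervals.
We can vary $z$ on any interval, and $x$ on the last one, without
changing the law of what happens afterwards. Assumption \ref{H2}
makes the variations of $z$ sufficient to move $Y_1$ in all
directions. Under Assumption \ref{H1} both kinds are needed, and
only the H\"older regularity survives.

In the main result $\alpha_0=\alpha_0(d_1,\ell,\Lambda)\in(0,1)$
is the De Giorgi--Nash--Moser exponent of Theorem \ref{thm DGNM}.

\begin{theorem}\label{thm main}
Let $0<\alpha<\alpha_0/\ell$, $T>0$, $a\in\bA$, and $t\in(0,T]$.

(i) Under Assumption \ref{H1}, $Y_t$ has a density $p_t(y)$, and
$$
\|p_t\|_{C^\alpha(\bR^d)}\leq Nt^{-\kappa},\qquad
p_t(y)\leq Nt^{-\kappa}e^{-c|y-y_0|^2/t}.
$$

(ii) Under Assumption \ref{H2}, the pair $(\bX_t,Y_t)$ has a
density $p_t(x,y)$ which is infinitely differentiable in $y$, and
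for any multi-index $\beta$
$$
\|D_y^\beta p_t\|_{C^\alpha(G\times\bR^d)}\leq Nt^{-\kappa},\qquad
|D^\beta_yp_t(x,y)|\leq
Nt^{-\kappa}e^{-c(\|x\|^2+|y-y_0|^2)/t}.
$$
In particular, the density of $Y_t$ is a Schwartz function.

The constants $N,c,\kappa$ are independent of $a\in\bA$, $t$, $x$,
and $y$.
\end{theorem}

For analytic systems the additional requirement in (ii) cannot be
dropped.

\begin{theorem}\label{thm sharp}
Let $\Lambda>1$ and let $V_0,\dots,V_{d_1}$ be real analytic.
Suppose that the condition of Assumption \ref{H1} holds at every
point of $\bR^d$ and that Assumption \ref{H2} fails. Then there is
an $a\in\bA$ such that, for every $t>0$, the density of $Y_t$ does
not belong to $W^2_1(\bR^d)$.
\end{theorem}

\begin{remark}
The exponent $\alpha$ depends neither on the vector fields nor on
the number of brackets needed to span $\bR^d$. For $\ell=1$ it is
any number below the exponent $\alpha_0$ available for the driver
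itself. We make no attempt to find the best $\kappa$.
\end{remark}

\section{Markovian rough paths}\label{sec facts}

Call $a\in\bA$ smooth if it is infinitely differentiable and each
$U_{i_1}\cdots U_{i_k}a$ is bounded. Convolution on $G$ shows that
any $a\in\bA$ is the a.e.\ limit of smooth elements of $\bA$. The
next theorem is taken from \cite[Chapter 16]{FV}, see also
\cite{FV08}.

\begin{theorem}\label{thm FV}
(i) The homogeneous $2/5$-H\"older norm of the rough path $\bX$ on
$[0,1]$ satisfies $\bE\exp(c\|\bX\|^2_{2/5})\leq N$ for all
$a\in\bA$.

(ii) If smooth $a_k\in\bA$ converge a.e.\ to $a$, then the
corresponding rough paths converge in law in the $2/5$-H\"older
topology.
\end{theorem}

The solution of \eqref{rde} is a continuous function of the rough
path. Therefore, by (ii) and the Arzel\`a--Ascoli theorem, it is
enough to prove Theorem \ref{thm main} for smooth $a$. {\em From
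here to the end of Section \ref{sec proof}, $a$ is smooth.} Then,
with a Wiener process $w$,
\begin{equation}\label{sde}
d\bX_t=U_i(\bX_t)\circ dX^i_t,\qquad
dX^i_t=U_ja^{ji}(\bX_t)\,dt+(\sqrt{2a})^{ij}(\bX_t)\,dw^j_t,
\end{equation}
and \eqref{rde} is a Stratonovich equation driven by $X$.

For an integer $m>\ell$ let $\Gamma$ be the free nilpotent group
of step $m$ with generators $e_0,\dots,e_{d_1}$, and let
$W_0,\dots,W_{d_1}$ be the corresponding left-invariant fields.
Let $\delta_r$ be the automorphism with $\delta_re_0=r^2e_0$ and
$\delta_re_i=re_i$, $i\geq1$. We use the same symbol for the
dilations of $G$. Then $\delta_re_I=r^{w(I)}e_I$ with
$w(I)\leq2|I|$.

We divide the words other than $(0)$ into two classes. The class
$\cG$ consists of the words of length at most $\ell$ which do not
contain $0$, and $\cK$ consists of all the others. Choose a basis
of $\Gamma$ among the $e_I$, $|I|\leq m$. Every such $e_I$ is a
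linear combination of basis elements of the same length and class.
We write the points of $\Gamma$ as $(t,x,z)$, where $t$ is the
coordinate along $e_0$, and $x$ and $z$ collect the coordinates of
classes $\cG$ and $\cK$. The map $(t,x,z)\to(t,x)$ is a
homomorphism onto $\bR\times G$. Consequently
\begin{equation}\label{split}
W_0=\partial_t+R_0,\qquad W_i=U_i+R_i,\quad i\geq1,
\end{equation}
where $R_0,\dots,R_{d_1}$ are first-order operators in $z$ with
coefficients polynomial in $(t,x,z)$.

The logarithm of the signature of the path $(t,X_t)$ is the
$\Gamma$-valued solution of
$$
d\eta_{s,t}=W_0(\eta_{s,t})\,dt+W_i(\eta_{s,t})\circ dX^i_t,
\qquad\eta_{s,s}=0 .
$$

\begin{remark}\label{rem scaling}
Let $s$ be a finite stopping time and $r>0$. It follows from
\eqref{sde} that, given the past up to $s$, the process
$\delta_{1/r}(\bX_s^{-1}\bX_{s+r^2t})$ is the diffusion with the
smooth coefficient $x\to a(\bX_s\,\delta_rx)$, which belongs to
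$\bA$. The logarithm of its signature is
$\delta_{1/r}\eta_{s,s+r^2t}$.
\end{remark}

Let $\Phi_{s,t}$ be the flow of \eqref{rde}. Let $\omega(s,t)$ be
the sum of $t-s$ and the homogeneous $5/2$-variation norm of the
rough path on $[s,t]$. Let $\eta\to V(\eta)$ be the linear map on
$\Gamma$ with $V(e_I)=V_I$, $|I|\leq m$, and let
$\Psi(\eta,\cdot)$ be the time-one map of the field $V(\eta)$. For
$\eta$ in a bounded set, each derivative of $\Psi$ of positive
order is bounded.

\begin{theorem}\label{thm Euler}
The coordinates of $\eta_{s,t}$ along $e_I$ are bounded by
$N\omega(s,t)^{|I|}$. If $\omega=\omega(s,t)\leq1$, then on $\bR^d$
\begin{gather}
|D\Phi_{s,t}|+|(D\Phi_{s,t})^{-1}|+|D^2\Phi_{s,t}|\leq N,
\label{flow}\\
|\Phi_{s,t}-\Psi(\eta_{s,t},\cdot)|\leq N\omega^{m+1},\qquad
|D\Phi_{s,t}-D_y\Psi(\eta_{s,t},\cdot)|\leq N\omega^{(m+1)/2}.
\label{euler}
\end{gather}
The constants depend on the fields only through bounds on them and
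their derivatives.
\end{theorem}

These facts are deterministic. The first assertion is Lyons'
extension theorem for the rough path paired with $t$
\cite[Chapter 9]{FV}, and \eqref{flow} is in
\cite[Chapter 11]{FV}. The first bound in \eqref{euler} is the
Euler estimate of \cite[Chapter 10]{FV} combined with Taylor's
formula for $\Psi$, see also \cite{BGLY}. The second follows from
it by interpolation with the bounds on second derivatives.

Introduce
$$
M=1+\sup_{0\leq s<t\leq1}\Big(\frac{\omega(s,t)}{(t-s)^{2/5}}
+\sup_{\bR^d}\big(|D\Phi_{s,t}|+|(D\Phi_{s,t})^{-1}|\big)\Big).
$$
The following lemma uses the greedy partitions of \cite{CLL,CaO}.
We include the short proof.

\begin{lemma}\label{lem tails}
For every $k$ we have $\bE M^k\leq N(k)$. For $t\leq1$ and $R\geq0$
\begin{equation}\label{tail}
\bP(\|\bX_t\|+|Y_t-y_0|\geq R)\leq Ne^{-cR^2/t}.
\end{equation}
\end{lemma}

\begin{proof}
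Let $\tau_0=0$, and let $\tau_{k+1}$ be the first time at which
$\omega(\tau_k,\cdot)=1$. By Remark \ref{rem scaling} and Theorem
\ref{thm FV}(i), the conditional probability of
$\tau_{k+1}-\tau_k\leq s$, given the past up to $\tau_k$, is at
most $Ne^{-c/s}$. Taking $s=1/\lambda$, we see that the
conditional expectation of $e^{-\lambda^2(\tau_{k+1}-\tau_k)}$ is
at most $N_1e^{-c_1\lambda}$. With $\lambda=c_1k/2$ this gives
$$
\bP(\tau_k<1)\leq e^{\lambda^2}N_1^ke^{-c_1\lambda k}
\leq Ne^{-ck^2}.
$$
Thus $\nu=\min\{k:\tau_k\geq1\}$ has a Gaussian tail. By
\eqref{flow} the Jacobians in the definition of $M$ are at most
$N^\nu$. Together with Theorem \ref{thm FV}(i) this proves the
first assertion.

The same argument for the rescaled path divides $[0,t]$ into
intervals on which $\omega\leq\sqrt t$, and their number has the
same tail bound. On each of them $\bX$ and $Y$ move by at most
$N\sqrt t$, by Theorem \ref{thm Euler}. This yields \eqref{tail}.
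\end{proof}

Finally, we need the De Giorgi--Nash--Moser theorem on $G$, see
\cite{SS,St}. Set
$$
C_r=C_r(t_0,x_0)=(t_0-r^2,t_0)\times\{x:\|x_0^{-1}x\|<r\},
$$
and denote by $(f)_r$ the average of $f$ over $C_r$.

\begin{theorem}\label{thm DGNM}
There are $\alpha_0\in(0,1)$ and $N$, depending only on
$d_1,\ell,\Lambda$, such that any weak solution of
$\partial_tv=U_i(a^{ij}U_jv)$ in $C_r$ satisfies
$$
\operatorname*{osc}_{C_\rho}v\leq
N(\rho/r)^{\alpha_0}(v^2)_r^{1/2},\qquad\rho\leq r/2 .
$$
\end{theorem}

\section{Auxiliary estimates}\label{sec aux}

In this section and the next we work on $\Gamma$ with the operator
$$
Lu=W_0u-W_i(a^{ij}(x)W_ju).
$$
Constants may depend on $m$ and on the domains involved. By
$\Omega$ we denote a bounded open subset of $\Gamma$, and by a
solution we mean an infinitely differentiable $u$ with $Lu=0$. We
write $\|\cdot\|_0$ for the norm in $L_2(\Gamma)$. Recall that
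invariant vector fields on $\Gamma$ are divergence free.

\begin{lemma}\label{lem energy}
If $u$ is a solution in $\Omega$ and $\zeta\in C_0^\infty(\Omega)$,
then
$$
\sum_{i\geq1}\|\zeta W_iu\|_0\leq
N\|\zeta\|_{C^1}\|u\|_{L_2(\operatorname{supp}\zeta)}.
$$
\end{lemma}

\begin{proof}
Testing the equation with $\zeta^2u$ gives
$$
\int\zeta^2a^{ij}W_iu\,W_ju=\int u^2\zeta W_0\zeta
-2\int\zeta u\,a^{ij}W_i\zeta\,W_ju,
$$
and it remains to use Young's inequality.
\end{proof}

The brackets enter through the next lemma. It is a special case of
an inequality of H\"ormander \cite{Ho}. On a homogeneous group it
has a short proof by convolutions of the kind used in \cite{FS}.

\begin{lemma}\label{lem Hor}
Let $\varepsilon=1/(2m+2)$. If
$v,f^0,\dots,f^{d_1}\in C_0^\infty(\Omega)$ and $W_0v=W_if^i+f^0$,
then $\|v\|_{H^\varepsilon}\leq NK$, where
$$
K=\|v\|_0+\sum_{i\geq1}\|W_iv\|_0+\sum_{i\geq0}\|f^i\|_0 .
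$$
\end{lemma}

\begin{proof}
For $\psi\in C_0^\infty(\Gamma)$ and $r\in(0,1]$ set
$$
T_r[\psi]v(\xi)=\int v(\xi\,\delta_r\eta)\psi(\eta)\,d\eta .
$$
The norm of this operator in $L_2$ is at most $\|\psi\|_{L_1}$.
Integration by parts shows that
\begin{equation}\label{parts}
T_r[W_0\psi]=-r^2T_r[\psi]W_0,\qquad
T_r[W_i\psi]=-rT_r[\psi]W_i,\quad i\geq1 .
\end{equation}
Also $W_IT_r[\psi]=-r^{-w(I)}T_r[\tilde W_I\psi]$, where
$\tilde W_I$ is the right-invariant field generated by $e_I$. The
supports of the functions $T_r[\psi]v$ lie in a fixed bounded set,
so that
\begin{equation}\label{H1bound}
\|T_r[\psi]v\|_{H^1}\leq Nr^{-2m}\|v\|_0 .
\end{equation}

Suppose that $\int\psi=0$. Then $\psi$ is the divergence of a
smooth field with compact support. Expanding this field in the
left-invariant frame, we get $\psi=\sum_IW_Ib^I$ with
$b^I\in C_0^\infty$. Each $W_I$ is a linear combination of products
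of $W_0,\dots,W_{d_1}$. Hence $\psi=W_0\psi^0+W_i\psi^i$ with
$\psi^0,\dots,\psi^{d_1}\in C^\infty_0$, and \eqref{parts} gives
$$
T_r[\psi]v=-rT_r[\psi^i]W_iv+rT_r[W_i\psi^0]f^i-r^2T_r[\psi^0]f^0 .
$$
Thus $\|T_r[\psi]v\|_0\leq NrK$. Interpolating with
\eqref{H1bound}, we find
$$
\|T_r[\psi]v\|_{H^\varepsilon}\leq
Nr^{1-\varepsilon-2m\varepsilon}K=Nr^\varepsilon K .
$$

Now take $\phi\in C_0^\infty(\Gamma)$ with unit integral and put
$\psi=(\det\delta_2)\,\phi\circ\delta_2-\phi$. Then $\int\psi=0$
and $T_{r/2}[\phi]-T_r[\phi]=T_r[\psi]$. Therefore
$v=T_1[\phi]v+\sum_{k\geq0}T_{2^{-k}}[\psi]v$, and the assertion
follows.
\end{proof}

\begin{corollary}\label{cor gain}
Let $u$ be a solution in $\Omega$. For any
$\zeta\in C_0^\infty(\Omega)$ and $\Omega'\Subset\Omega$
\begin{gather}
\|\zeta^2u\|_{H^\varepsilon}\leq
N\|\zeta\|^2_{C^1}\|u\|_{L_2(\operatorname{supp}\zeta)},
\label{gain}\\
\|u\|_{L_2(\Omega')}\leq N\|u\|_{L_1(\Omega)}.\label{L1}
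\end{gather}
\end{corollary}

\begin{proof}
To get \eqref{gain}, apply Lemma \ref{lem Hor} with
$$
v=\zeta^2u,\qquad f^i=\zeta^2a^{ij}W_ju,\qquad
f^0=2\zeta uW_0\zeta-2\zeta a^{ij}W_i\zeta\,W_ju,
$$
and use Lemma \ref{lem energy}.

By \eqref{gain} and the inequalities of Sobolev, H\"older, and
Young, there is a $q>2$ such that for concentric Euclidean balls
$B_r\Subset B_R\Subset\Omega$
$$
\|u\|_{L_q(B_r)}\leq N(R-r)^{-2}\|u\|_{L_2(B_R)}
\leq\tfrac12\|u\|_{L_q(B_R)}+N(R-r)^{-\kappa}\|u\|_{L_1(\Omega)}.
$$
We iterate this along increasing radii whose differences form a
geometric sequence with ratio $\vartheta<1$, where
$\vartheta^{-\kappa}<2$. This removes the first term on the right.
A covering of $\Omega'$ by balls then gives \eqref{L1}.
\end{proof}

\section{The main estimate in the nilpotent case}\label{sec nil}

We now repeat the gain \eqref{gain} in the variables $z$. In place
of the pseudo-differential operators of \cite{Kr} we can use
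translations, as is customary for translation invariant equations
(cf.\ \cite[Section 5.3]{CC}).

\begin{lemma}\label{lem z}
Let $u$ be a solution in $\Omega$ and $\Omega'\Subset\Omega$. Then
for any $\beta$
$$
\|D_z^\beta u\|_{L_2(\Omega')}
+\sum_{i\geq1}\|U_iD^\beta_zu\|_{L_2(\Omega')}
\leq N\|u\|_{L_1(\Omega)}.
$$
\end{lemma}

\begin{proof}
Fix $\eta=(0,0,z_0)\in\Gamma$, set $S_hu(\xi)=u((h\eta)\,\xi)$, and
let $Z$ be the right-invariant field generating the group $S_h$.
The points $(h\eta)\,\xi$ and $\xi$ have the same coordinates
$(t,x)$. Hence $S_h$ commutes with multiplication by $a$. It also
commutes with $W_0,\dots,W_{d_1}$, and so it takes solutions to
solutions.

Take $\phi\in C_0^\infty(-1,1)$ with unit integral and put
$A_h=\int S_{hs}\phi(s)\,ds$. For $v$ supported in a fixed bounded
set, interpolation between $L_2$ and $H^1$ gives
$\|(1-A_h)v\|_0\leq Nh^\varepsilon\|v\|_{H^\varepsilon}$. Therefore,
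by \eqref{gain}, if $\Omega_1\Subset\Omega_2$, $v$ is a solution in
$\Omega_2$, and $h$ is small, then
$$
\|(1-A_h)v\|_{L_2(\Omega_1)}\leq Nh^\varepsilon\|v\|_{L_2(\Omega_2)}.
$$
Since $(1-A_h)v$ is again a solution, we can use this $k$ times on
nested domains. Set $P_h=1-(1-A_h)^k$. Taking \eqref{L1} into
account, we get for any $\Omega_1\Subset\Omega$ and all
sufficiently small $h$
$$
\|(1-P_h)u\|_{L_2(\Omega_1)}\leq Nh^{k\varepsilon}\|u\|_{L_1(\Omega)}.
$$

The operator $P_h$ is a polynomial in $A_h$ without constant term.
Hence $Z^jP_h$ is an average of the translations $S_s$,
$|s|\leq kh$, against a kernel with $L_1$-norm at most $Nh^{-j}$.
Since
$$
P_{h/2}-P_h=P_{h/2}(1-P_h)-P_h(1-P_{h/2}),
$$
there is an $h_0>0$ such that for $h\leq h_0$
$$
\|Z^j(P_{h/2}-P_h)u\|_{L_2(\Omega')}\leq
Nh^{k\varepsilon-j}\|u\|_{L_1(\Omega)}.
$$
Choose $k>j/\varepsilon$, sum over $h=h_0,h_0/2,\dots$, and add the
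term $Z^jP_{h_0}u$. This gives
$\|Z^ju\|_{L_2(\Omega')}\leq N\|u\|_{L_1(\Omega)}$. As $Z^ju$ is a
solution and $\Omega'$ is arbitrary, Lemma \ref{lem energy} gives
the same bound for $W_iZ^ju$, $i\geq1$.

The fields $Z$ form a Lie algebra. By polarization and the
Poincar\'e--Birkhoff--Witt theorem, any product of such fields is a
linear combination of powers $Z^j$. A basis of this algebra is a
frame for the $z$-directions at every point. Thus $D^\beta_z$ is a
finite linear combination of powers $Z^j$ with smooth
coefficients. This bounds $D_z^\beta u$ and $W_iD_z^\beta u$, and it
remains to use \eqref{split}.
\end{proof}

Below, $B_R$ is the Euclidean ball of radius $R$ centered at the
origin in the space of the variables $(x,z)$.

\begin{theorem}\label{thm nil}
Let $0<\alpha<\alpha_0/\ell$ and $\Omega=(1/2,3/2)\times B_2$. For
any $\beta$ and any solution $u$ in $\Omega$
$$
\|D_z^\beta u(1,\cdot)\|_{C^\alpha(B_1)}\leq N\|u\|_{L_1(\Omega)}.
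$$
\end{theorem}

\begin{proof}
Let $\|u\|_{L_1(\Omega)}=1$. We use Campanato's method for the
functions $f_\beta=D_z^\beta u(\cdot,\cdot,z_0)$ in the cylinders
$C_r(t_0,x_0)$. All bounds below are uniform for $(t_0,x_0,z_0)$ in
a compact subset of $\Omega$ and $r\leq r_0$, where $r_0$ depends on
this subset. Write $Uf=(U_1f,\dots,U_{d_1}f)$.

By Lemma \ref{lem z} and Sobolev embedding in $z$, the functions
$f_\beta$ and $Uf_\beta$ are bounded in $L_2(C_{r_0})$. By
\eqref{split}, and because $a$ is independent of $z$,
\begin{equation}\label{base}
\partial_tf_\beta-U_i(a^{ij}U_jf_\beta)=U_iF^i+F^0,
\end{equation}
where
$$
F^i=a^{ij}D_z^\beta R_ju,\qquad
F^0=a^{ij}D^\beta_zR_i(U_j+R_j)u-D_z^\beta R_0u .
$$
Hence, with sums over $|\beta'|\leq|\beta|+2$,
\begin{equation}\label{Fbound}
|F^i|\leq N\sum|f_{\beta'}|,\quad i\geq1,\qquad
|F^0|\leq N\sum(|f_{\beta'}|+|Uf_{\beta'}|).
\end{equation}

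Introduce the seminorms
$$
\cE(f,r)=\big(|f-(f)_r|^2+r^2|Uf|^2\big)_r^{1/2}.
$$
Call a number $\sigma$ attainable if
$\cE(f_\beta,r)\leq Nr^\sigma$ for every $\beta$. The number
$-(Q+2)/2$ is attainable, and so is any number smaller than an
attainable one.

Let $\sigma<0$ be attainable. Comparing averages over dyadic
cylinders, we get $(f_\beta^2)_r^{1/2}\leq Nr^\sigma$. Let $g$ be the
weak solution of \eqref{base} in $C_r$ with zero initial and
lateral data. The energy inequality and \eqref{Fbound} give
$$
(g^2+r^2|Ug|^2)_r\leq
N\Big(r^2\sum_{i\geq1}|F^i|^2+r^4|F^0|^2\Big)_r\leq Nr^{2+2\sigma}.
$$
The function $v=f_\beta-g$ satisfies the homogeneous equation. By
Theorem \ref{thm DGNM} applied to $v-(v)_r$ and by Caccioppoli's
inequality,
$\cE(v,\vartheta r)\leq N_1\vartheta^{\alpha_0}\cE(v,r)$ for
$\vartheta\leq1/4$. Therefore
$$
\cE(f_\beta,\vartheta r)\leq N_1\vartheta^{\alpha_0}\cE(f_\beta,r)
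+N(\vartheta)r^{1+\sigma}.
$$
Given $\sigma'<\min(\alpha_0,1+\sigma)$, choose $\vartheta$ so that
$N_1\vartheta^{\alpha_0}\leq\vartheta^{\sigma'}/2$ and iterate. We see
that $\sigma'$ is attainable.

After finitely many such steps all negative numbers are
attainable. One more step, with $\sigma=\alpha_0-1$, shows that
$\alpha\ell$ is attainable. Comparing averages again, we conclude
that locally
$$
|f_\beta|\leq N,\qquad
|f_\beta(1,x)-f_\beta(1,x')|\leq N\|x^{-1}x'\|^{\alpha\ell}
\leq N|x-x'|^\alpha .
$$
The first bound, used for derivatives of order $|\beta|+1$, also
gives Lipschitz continuity in $z$.
\end{proof}

\begin{corollary}\label{cor q}
The $(x,z)$-component of $\eta_{0,1}$ has a density $q$. For any
$\beta$ and $0<\alpha<\alpha_0/\ell$ there are $N$ and $k$,
independent of $a$, such that
$$
\|D_z^\beta q\|_{C^\alpha(B_R)}\leq NR^k,\qquad R\geq1 .
$$
\end{corollary}

\begin{proof}
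By It\^o's formula the measure
$\int_0^\infty\bP(\eta_{0,t}\in\cdot)\,dt$ is annihilated by $L$ in
the region $t>0$. Since $a$ is smooth, H\"ormander's theorem shows
that this measure has a smooth density $u$ there. Then
$q=u(1,\cdot)$, and the integral of $u$ over $1/2<t<3/2$ equals one.

For $\xi_0=(0,x_0,z_0)$ the function $\xi\to u(\xi_0\xi)$ solves the
equation with the coefficient $a(x_0x)$, so Theorem \ref{thm nil}
applies to it. The left translation by $\xi_0$ preserves $t$ and
Lebesgue measure. This translation and its inverse are polynomial
in $(\xi_0,\xi)$, and their $x$-components do not depend on $z$.
Finally, any point $(1,x,z)$ equals $\xi_0\cdot(1,0,0)$ with $\xi_0$
polynomial in $(x,z)$. Returning to the original coordinates thus
costs only a power of $R$.
\end{proof}

\section{Proof of Theorem \protect\ref{thm main}}\label{sec proof}

We treat (i) and (ii) together. In case (i) let $\cY_t=Y_t$ and
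$\beta=0$. In case (ii) let $\cY_t=(\bX_t,Y_t)$ and let $\beta$ be
any multi-index. Denote by $d_2$ the dimension of $\cY_t$.

By our assumptions and Lemma \ref{lem long}, there are an integer
$m_0\geq\ell+2$ and a $\mu\in(0,1]$ such that
\begin{equation}\label{mu}
\max_{|I|\leq m_0}|\lambda\cdot V_I(y_0)|\geq\mu|\lambda|
\qquad\forall\lambda\in\bR^d,
\end{equation}
where $I$ runs over $\cG\cup\cK$ in case (i) and over $\cK$ in case
(ii). We first consider $t=1$ and keep track of $\mu$.

We are going to use a large $m\geq\max(m_0,30)$, and the following
convention is important. The constants $N$ may depend on $m$ and
on bounds for the fields and their derivatives, but not on $\mu$
or on the number $n$ introduced below. The exponents $\kappa$ may
depend on $d,d_1,\ell,m_0$ and on the order of the derivatives
involved, but {\em not on $m$}.

For a unit vector $\lambda$ introduce the functions
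$$
f_I(s)=\lambda\cdot D\Phi_{s,1}(Y_s)V_I(Y_s),\qquad s\in[0,1],
$$
familiar from probabilistic proofs of H\"ormander's theorem. We
have $|f_I|\leq NM$. By \eqref{mu}, with the same range of $I$,
\begin{equation}\label{at0}
\max_{|I|\leq m_0}|f_I(0)|\geq\mu/M .
\end{equation}
Words of class $\cG$ will be of use only at time $1$. The next
lemma accounts for this.

\begin{lemma}\label{lem prop}
For $|I|\leq m_0$ we have $|f_I(t)-f_I(s)|\leq NM^2|t-s|^{2/5}$.
Furthermore,
$$
\gamma:=\max\Big(\max_{I\in\cK,\,|I|\leq m_0}\,\sup_s|f_I(s)|,\
\max_{I\in\cG}|f_I(1)|\Big)\geq N^{-1}(\mu M^{-6})^{6^\ell}.
$$
\end{lemma}

\begin{proof}
For $s<t$ we have
$f_I(t)=\lambda\cdot D\Phi_{s,1}(Y_s)(\Phi^*_{s,t}V_I)(Y_s)$, where
the star denotes the pull-back. Let $\omega=\omega(s,t)\leq1$ and
$A=V(\eta_{s,t})$. By \eqref{euler} and Taylor's formula for the
flow of $A$,
$$
\Phi_{s,t}^*V_I=V_I+[A,V_I]+\tfrac12[A,[A,V_I]]+O(\omega^3).
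$$
By the first assertion of Theorem \ref{thm Euler} and the Jacobi
identity, the two brackets are, up to $O(\omega^3)$, linear
combinations of the fields $V_{iI}$ and $V_{ijI}$,
$0\leq i,j\leq d_1$, with coefficients $O(\omega)$. Hence
\begin{equation}\label{incr}
|f_I(t)-f_I(s)|\leq
N\omega\max_{i,j\geq0}\big(|f_{iI}(s)|+|f_{ijI}(s)|\big)+NM\omega^3 .
\end{equation}
In particular, the left side is at most $NM\omega$. Both bounds are
trivially true for $\omega>1$. Since $\omega\leq M(t-s)^{2/5}$, the
first assertion follows.

Let $\gamma_k$ be the maximum of $\gamma$ and of $\sup_s|f_I(s)|$
over $I\in\cG$, $|I|\geq k$. Thus $\gamma_{\ell+1}=\gamma$. If
$I\in\cG$ and $|I|\geq k$, then $f_{iI}$ and $f_{ijI}$ are bounded
by $\gamma_{k+1}$, because $m_0\geq\ell+2$. Divide $[s,1]$ into
$\nu$ equal parts and sum \eqref{incr}. We get for every integer
$\nu\geq1$
$$
\gamma_k\leq\gamma+NM\nu\gamma_{k+1}+NM^4\nu^{-1/5}.
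$$
If $\gamma_{k+1}\leq1$, optimization in $\nu$ gives
$\gamma_k\leq NM^4\gamma_{k+1}^{1/6}$. If $\gamma_{k+1}>1$, this
holds because $\gamma_k\leq NM$. Consequently
$\gamma_1\leq NM^5\gamma^{6^{-\ell}}$. On the other hand,
$\gamma_1\geq\mu/M$ by \eqref{at0}.
\end{proof}

Now take an integer $n\geq2$, put $t_j=j/n$, and define the random
vectors $\xi^*_j$ by
$$
(1,\xi_j^*)=\delta_{\sqrt n}\,\eta_{t_{j-1},t_j},\qquad
j=1,\dots,n .
$$
The possible values of $\xi^*=(\xi_1^*,\dots,\xi_n^*)$ are denoted
by $\xi=(\xi_1,\dots,\xi_n)$, and we call $\xi_j=(x_j,z_j)$ the
$j$th block. If $\xi^*=\xi$, then
$\bX_{t_j}=\delta_{1/\sqrt n}(x_1\cdots x_j)$. By Remark
\ref{rem scaling}, $\xi^*$ therefore has the density
\begin{equation}\label{product}
P(\xi)=\prod_{j=1}^nq_j(x_1,\dots,x_{j-1};\xi_j),
\end{equation}
in which each $q_j$, as a function of $\xi_j$, satisfies the
estimate of Corollary \ref{cor q}.

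Call the coordinate of $\xi_j$ along $e_I$ {\em admissible\/} if
$I\in\cK$ and $|I|\leq m_0$. In case (i) we also call the
coordinates of $x_n$ admissible. Observe that the coordinates of
$z_j$ enter only the $j$th factor of \eqref{product}, and those of
$x_n$ enter only the last one.

Fix $\alpha_1\in(\alpha,\alpha_0/\ell)$. Choose
$\theta\in(0,6^{-\ell-1}/10)$, depending on $m$, so small that the
following holds. The cube $|\xi_j|_\infty\leq2n^\theta$ has volume
at most $Nn$, and on this cube the $C^{\alpha_1}$-norms of
$D_z^{\beta'}q_j$, $|\beta'|\leq|\beta|$, are at most $Nn$.
Introduce the event
$$
O_n=\{M\leq n^\theta,\ |\xi^*|_\infty\leq n^\theta\}.
$$
Each $\xi_j^*$ has bounded moments of all orders, by Remark
\ref{rem scaling} and Theorems \ref{thm FV} and \ref{thm Euler}.
Together with Lemma \ref{lem tails} this gives
\begin{equation}\label{bad}
1-\bP(O_n)\leq Nn^{-m}.
\end{equation}

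Finally, define $F(\xi)=y_n$ by the recursion
$$
y_j=\Psi(\eta_j,y_{j-1}),\qquad\eta_j=\delta_{1/\sqrt n}(1,\xi_j).
$$

\begin{lemma}\label{lem scheme}
If $n\geq N\mu^{-\kappa}$, then the following holds on $O_n$.

(a) $|F(\xi^*)-Y_1|\leq Nn^{2-m/6}$.

(b) In the cube $|\xi-\xi^*|_\infty\leq n^{-5}$, the partial
derivatives of $F$ of any given positive order are bounded by
$Nn^\kappa$.

(c) There are $d$ admissible coordinates such that the Jacobian
determinant of $F$ with respect to them at $\xi^*$ has absolute
value at least $n^{-d(m_0+1)}$.
\end{lemma}

\begin{proof}
On $O_n$ we have $\omega(t_{j-1},t_j)\leq n^{-1/3}$. For $\xi$ in
the cube, \eqref{euler} shows that
$\Psi(\eta_j,\cdot)-\Phi_{t_{j-1},t_j}$ has $C^1$-norm at most
$$
\Delta:=N(n^{-m/6}+|\xi-\xi^*|_\infty)\leq Nn^{-5}.
$$
From the identity
$$
y_j-Y_{t_j}=\sum_{k=1}^j\big[\Phi_{t_k,t_j}(y_k)
-\Phi_{t_k,t_j}(\Phi_{t_{k-1},t_k}(y_{k-1}))\big]
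$$
we get $|y_j-Y_{t_j}|\leq nM\Delta$. For $\xi=\xi^*$ this proves (a).

Put $A_j=D_y\Psi(\eta_j,y_{j-1})$ and
$A^*_j=D\Phi_{t_{j-1},t_j}(Y_{t_{j-1}})$. For $l\leq j$ let
$$
\Pi_{l,j}=A_j\cdots A_{l+1},\qquad
\Pi^*_{l,j}=A^*_j\cdots A^*_{l+1}=D\Phi_{t_l,t_j}(Y_{t_l}).
$$
Then $|A_j-A^*_j|\leq NnM\Delta$, $|\Pi^*_{l,j}|\leq M$, and
$$
\Pi_{l,j}-\Pi_{l,j}^*=
\sum_{k=l+1}^j\Pi^*_{k,j}(A_k-A_k^*)\Pi_{l,k-1}.
$$
For $n\geq N$, induction on $j$ yields
\begin{equation}\label{Pi}
|\Pi_{l,j}-\Pi^*_{l,j}|\leq Nn^2M^3\Delta\leq1/n,\qquad
|\Pi_{l,j}|\leq2M .
\end{equation}

If $\partial$ is a partial derivative in $\xi$ of order $k\geq1$,
then $\partial y_j=A_j\partial y_{j-1}+b_j$. Here $b_j$ is a
polynomial of degree at most $k$, with bounded coefficients and a
bounded number of terms, in derivatives of $y_{j-1}$ of orders
$1,\dots,k-1$. Thus $\partial y_j=\sum_{l\leq j}\Pi_{l,j}b_l$, and
(b) follows by induction on $k$.

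To prove (c), let $\xi=\xi^*$ and let $\eta_{j,I}$ be the coordinate
of $\eta_j$ along a basis element $e_I$. The derivative of
$\Psi(\eta,y)$ along $e_I$ is $V_I(y)+O(|\eta|)$. Both $|\eta_j|$ and
$|y_{j-1}-Y_{t_j}|$ are at most $Nn^{-1/3}$. By \eqref{Pi} and Lemma
\ref{lem prop}, for $|I|\leq m_0$ and $s\in[t_{j-1},t_j]$ we have
$$
\Big|\lambda\cdot\frac{\partial F}{\partial\eta_{j,I}}-f_I(s)\Big|
\leq NM^2n^{-1/3}\leq Nn^{-1/4}.
$$
We now use Lemma \ref{lem prop} in case (i) and \eqref{at0} in case
(ii). Passing to basis words costs only a constant factor. Hence
for every unit $\lambda$ there is an admissible pair $(j,I)$ with
$$
\Big|\lambda\cdot\frac{\partial F}{\partial\eta_{j,I}}\Big|
\geq N^{-1}\mu^{6^\ell}n^{-1/10}-Nn^{-1/4}\geq n^{-1},
$$
provided that $n\geq N\mu^{-7\cdot6^\ell}$. Since $w(I)\leq2m_0$, the
derivative of $\lambda\cdot F$ in the corresponding coordinate of
$\xi$ has absolute value at least $n^{-m_0-1}$. It remains to choose
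$d$ coordinates one after another, each time taking $\lambda$
orthogonal to the partial derivatives already chosen.
\end{proof}

\begin{lemma}\label{lem approx}
For $n\geq n_0:=N\mu^{-\kappa}$ there is an integrable function
$g_n$ on $\bR^{d_2}$ such that
\begin{equation}\label{balance}
\|D_y^\beta g_n\|_{C^{\alpha_1}}\leq Nn^\kappa,\qquad
\Big|\bE f(\cY_1)-\int fg_n\Big|\leq Nn^{2-m/6}\|f\|_{C^1}
\end{equation}
for all bounded $f$ with bounded continuous gradient.
\end{lemma}

\begin{proof}
Set $\cF=F$ in case (i) and
$\cF=(\delta_{1/\sqrt n}(x_1\cdots x_n),F)$ in case (ii). Let
$\rho=n^{-\kappa_1}$, where $\kappa_1\geq6$ is chosen below. Take a
nonnegative $\chi\in C_0^\infty(-1,1)$ whose integer translates sum
to one. For an integer vector $\bk$ put
$$
\chi_\bk(\xi)=\prod_b\chi(\xi^b/\rho-\bk^b),
$$
the product being over all scalar coordinates $\xi^b$ of $\xi$. This
function is supported in an open cube $K_\bk$ of side $2\rho$.

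Call $\bk$ good if $K_\bk$ contains a value taken by $\xi^*$ on
$O_n$. Good cubes lie in $|\xi|_\infty\leq2n^\theta$. Consider the
image under $\cF$ of the measure
$\sum_{\bk\text{ good}}\chi_\bk P\,d\xi$. The sum
$\sum_{\bk\text{ good}}\chi_\bk(\xi^*)$ lies in $[0,1]$ and equals one
on $O_n$. By \eqref{bad} and Lemma \ref{lem scheme}(a), the image
satisfies the second estimate in \eqref{balance}. We show that it
has a density $g_n$ satisfying the first one.

For each good $\bk$ fix an outcome in $O_n$ with $\xi^*\in K_\bk$.
Let $S(\bk)$ be the set of coordinates given by Lemma
\ref{lem scheme}(c), to which in case (ii) we add the coordinates
of $x_n$. Write $\xi=(u,v)$, where $u\in\bR^{d_2}$ consists of the
coordinates in $S(\bk)$, and accordingly
$\chi_\bk(\xi)=\chi'_\bk(u)\chi''_\bk(v)$.

In $K_\bk$ the derivatives of $\cF$ of any given positive order are
at most $Nn^\kappa$. For the group product this holds because it is
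a polynomial of degree at most $\ell$ with bounded coefficients. At
$\xi^*$ we have $|\det D_u\cF|\geq n^{-\kappa}$. Indeed, in case (ii)
this matrix is block triangular, and the additional diagonal block
has determinant $n^{-Q/2}$. So the inverse of $D_u\cF(\xi^*)$ has
norm at most $Nn^\kappa$, whereas the oscillation of $D_u\cF$ over
$K_\bk$ is at most $Nn^\kappa\rho$. We choose $\kappa_1$,
independently of $m$, so that the product of these two quantities
is at most $1/2$ for $n\geq N$.

Then, for each $v$, the map $u\to\cF(u,v)$ is a diffeomorphism of the
corresponding section of $K_\bk$ onto its image. Its inverse
$w\to u(w,v)$ has Lipschitz constant and derivatives of any given
positive order at most $Nn^\kappa$. The image of
$\chi_\bk P\,d\xi$ has the density
$$
g_\bk(w)=\int\frac{\chi_\bk P}{|\det D_u\cF|}(u(w,v),v)\,dv .
$$
The integrand has compact support in the domain of $u(\cdot,v)$, and
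we extend it by zero.

Let $J$ be the set of indices of the blocks which meet $S(\bk)$, so
that $J$ has at most $d+1$ elements. The factors $q_j$ with
$j\notin J$ do not depend on $u$. In case (ii), where $w=(x,y)$, the
$x_n$-component of $u(w,v)$ does not depend on $y$. Hence
$D^\beta_y$ produces only $z$-derivatives of the factors $q_j$,
$j\in J$. By the choice of $\theta$,
\begin{equation}\label{cell}
\|D_y^\beta g_\bk\|_{C^{\alpha_1}}\leq
Nn^\kappa\int\chi''_\bk(v)\prod_{j\notin J}q_j\,dv .
\end{equation}

We sum \eqref{cell} over the good $\bk$ with a given set $S(\bk)=S$.
The part of $\bk$ corresponding to $u$ takes at most
$(Nn/\rho)^{d_2}$ values. For each of them the functions
$\chi''_\bk$ sum to at most the indicator of the cube
$|v|_\infty\leq2n^\theta$. We integrate $\prod_{j\notin J}q_j$ over
this cube block by block, from the last block to the first. A block
with $j\notin J$ contributes at most one, since $q_j$ is a
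probability density in $\xi_j$. A block with $j\in J$ contributes at
most $Nn$. So the sum is at most $Nn^\kappa$. Finally, there are at
most $(Nn)^d$ possible sets $S$, and
$g_n=\sum_{\bk\text{ good}}g_\bk$ has the required bound.
\end{proof}

{\bf Proof of Theorem \ref{thm main}}.
Let $\pi$ be the law of $\cY_1$, and let $\varphi_k$, $k\geq0$, be
the kernels of a Littlewood--Paley decomposition on $\bR^{d_2}$. By
\eqref{balance}, for all $n\geq n_0$
$$
\sup|\varphi_k*D^\beta_y\pi|\leq
Nn^\kappa2^{-k\alpha_1}+Nn^{2-m/6}2^{k(d_2+|\beta|+1)}.
$$
Set $\sigma=(\alpha_1-\alpha)/\kappa$. Since neither $\kappa$ nor
$\alpha_1$ depends on $m$, we can now fix $m$ so that
$$
\sigma(m/6-2)\geq d_2+|\beta|+2 .
$$
With $n=\lceil n_02^{k\sigma}\rceil$ we get
$\sup|\varphi_k*D_y^\beta\pi|\leq Nn_0^\kappa2^{-k\alpha}$. By the
Littlewood--Paley characterization of $C^\alpha$,
\begin{equation}\label{time1}
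\|D^\beta_y\pi\|_{C^\alpha}\leq N\mu^{-\kappa}.
\end{equation}
In particular, for $\beta=0$ we see that $\pi$ has a density.

By Remark \ref{rem scaling}, the process $s\to Y_{ts}$ solves an
equation of type \eqref{rde} with another element of $\bA$ and with
the fields $tV_0$ and $\sqrt t\,V_i$. This allows us to assume that
$T=1$. For $t\leq1$ the new fields and their derivatives obey the
same bounds as the old ones, and \eqref{mu} holds with $\mu t^{m_0}$
in place of $\mu$. Undoing the dilation of $x$ costs another power of
$t$. Thus \eqref{time1} gives
$\|D_y^\beta p_t\|_{C^\alpha}\leq Nt^{-\kappa}$.

It remains to prove the Gaussian bounds. Let $R(w)=|y-y_0|$ for
$w=y$ in case (i), and $R(w)=\|x\|+|y-y_0|$ for $w=(x,y)$ in case
(ii). Comparing $D_y^\beta p_t$ with its mollification at scale $r$,
we get
$$
|D^\beta_yp_t(w)|\leq Nt^{-\kappa}r^\alpha
+Nr^{-d_2-|\beta|}\bP(|\cY_t-w|\leq r).
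$$
The quantity $\|x\|$ is comparable to
$\sum_{k\leq\ell}|x^{(k)}|^{1/k}$, where $x^{(k)}$ is the component
of degree $k$. Hence, if $|w'-w|\leq r\leq t^{\ell/2}$, then
$R(w)\leq N(R(w')+\sqrt t)$. By \eqref{tail}, the last probability
is then at most $Ne^{-cR(w)^2/t}$. We finish the proof by taking
$r=t^{\ell/2}e^{-c'R(w)^2/t}$ with a sufficiently small $c'>0$. \qed

\section{Proof of Theorem \protect\ref{thm sharp}}\label{sec sharp}

We first show that one component of the noise can be recovered from
the solution.

\begin{lemma}\label{lem integral}
Under the assumptions of Theorem \ref{thm sharp} there are a smooth
function $f$ on $\bR^d$, a number $b_0$, and a unit vector
$b=(b_1,\dots,b_{d_1})$ such that $V_if\equiv b_i$,
$i=0,\dots,d_1$.
\end{lemma}

\begin{proof}
Take a nonzero covector $\vartheta(y_0)$ annihilating all
$V_I(y_0)$, $|I|\geq2$, and let $b_i$ be its value on $V_i(y_0)$. By
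Assumption \ref{H1} we have $b\neq0$, and we normalize so that
$|b|=1$. Consider the set of points $y$ at which there is a covector
$\vartheta(y)$ with
\begin{equation}\label{form}
\vartheta(y)V_i(y)=b_i,\quad i=0,\dots,d_1,\qquad
\vartheta(y)V_I(y)=0,\quad|I|\geq2 .
\end{equation}

Let $y$ be such a point and let $\phi_s$ be the flow of some $V_j$.
For any word $I$ the function $s\to\vartheta(y)(\phi_s^*V_I)(y)$ is
analytic on $\bR$. Its derivatives of positive order vanish at zero
by \eqref{form}, so it is constant. Thus
$\vartheta(y)(D\phi_s(y))^{-1}$ satisfies \eqref{form} at
$\phi_s(y)$. By the Chow--Rashevskii theorem our set is all of
$\bR^d$.

Since the fields $V_I$ span $\bR^d$ everywhere, \eqref{form}
determines a unique smooth one-form $\vartheta$. It also shows that
$$
d\vartheta(V_I,V_J)=V_I\vartheta(V_J)-V_J\vartheta(V_I)
-\vartheta([V_I,V_J])=0 .
$$
Hence $\vartheta$ is closed and equals $df$ for some $f$.
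\end{proof}

{\bf Proof of Theorem \ref{thm sharp}}.
Let $b\cdot x$ denote the scalar product of $b$ with the component
of $x\in G$ of degree one. Take
$$
a^{ij}(x)=\delta^{ij}+(h(b\cdot x)-1)b_ib_j,
$$
where $h(s)=1$ for $s\leq1$ and $h(s)=\Lambda$ for $s>1$. Put
$Z_t=b\cdot\bX_t$. By Lemma \ref{lem integral} and the chain rule,
$$
f(Y_t)=f(y_0)+b_0t+Z_t .
$$

The process $Z$ is the one-dimensional diffusion with generator
$\psi\to(h\psi')'$. For smooth $h$ this is seen from \eqref{sde}, and
for our $h$ it follows by Theorem \ref{thm FV}(ii), applied on $G$
and on $\bR$. Let $k_t(s)=(4\pi t)^{-1/2}e^{-s^2/(4t)}$ and
$\varrho=(1-\sqrt\Lambda)/(1+\sqrt\Lambda)$. The density of $Z_t$ is
$$
g_t(s)=
\begin{cases}
k_t(s)+\varrho\,k_t(2-s),&s\leq1,\\
(1+\varrho)\,k_t\big(1+(s-1)/\sqrt\Lambda\big),&s>1 .
\end{cases}
$$
Indeed, this function satisfies the equation on both half-lines, the
functions $g_t$ and $hg_t'$ are continuous, and $g_t$ tends to the
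unit mass at zero as $t\downarrow0$. Its one-sided derivatives at
$s=1$ are $(1-\varrho)k_t'(1)$ and $(1-\varrho)k'_t(1)/\Lambda$, which
are different. So the law of $f(Y_t)$ has no continuously
differentiable density.

Suppose now that $p_t\in W^2_1(\bR^d)$. The field $V=b_iV_i$
satisfies $Vf=1$. Denoting its formal adjoint by $V^*$, we have for
$\psi\in C_0^\infty(\bR)$
$$
\bE\psi''(f(Y_t))=\int V^2(\psi\circ f)\,p_t\,dy
=\int\psi(f)\,(V^*)^2p_t\,dy .
$$
The integrations by parts are legitimate, because $\psi(f)$,
$\psi'(f)$, $\psi''(f)$, and the coefficients of $V$ with their
derivatives are bounded. The function $(V^*)^2p_t$ is integrable and
$df$ vanishes nowhere. Therefore the image of $(V^*)^2p_t\,dy$ under
$f$ is absolutely continuous. This means that the second derivative
of the law of $f(Y_t)$ is an integrable function. Then this law has a
continuously differentiable density, a contradiction. \qed

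\end{document}
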